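\documentclass[12pt,oneside]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=red]{hyperref}
\usepackage{anysize}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Avoiding zeros of polynomials in the ball: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Glazyrin, Karasev, and Polyanskii showed that the open $1/n$-neighborhood of the zero set of a real polynomial of degree $n$ cannot cover the Euclidean unit ball. They found an uncovered point among the maxima of the absolute value of the polynomial times a radial multiplier.

We give a short proof of this theorem that uses one count of sign changes and one contour integral. It needs no spherical plank theorem and no approximation of the ball by spherical caps, and it shows that every point of maximum is uncovered.
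\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Bang \cite{bang}, planks that cover the closed unit ball $B^d\subset\mathbb R^d$ have total width at least $2$. For planks of the same width this says that \emph{the open $1/n$-neighborhood of a union of $n$ hyperplanes never contains $B^d$.} The survey \cite{verreault} describes the history of this result and its many relatives.

A union of $n$ hyperplanes is the zero set of a polynomial of degree $n$. Ortega-Moreno \cite{ortega} and Zhao \cite{zhao} treated equal zones on the sphere by looking at a point where the absolute value of this polynomial is largest. Building on their work, Glazyrin, Karasev, and Polyanskii \cite[Theorem~1.5]{gkp} extended the statement about the ball to all polynomials of degree $n$. In the ball, one has to multiply the polynomial by a radial function before maximizing. The purpose of this note is to give a simpler proof of their theorem.

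We write the multiplier as a quotient. For an integer $n\ge 1$, put
\begin{equation}
\label{equation:multiplier}
C_n(t)=\cos\frac{\pi n(1-t)}{2},\qquad
W_n(t)=\prod_{j=1}^n\left(t-1+\frac{2j-1}{n}\right),\qquad
G_n(t)=\frac{C_n(t)}{W_n(t)}.
\end{equation}
Cut $[-1,1]$ into $n$ equal intervals. Their midpoints are the zeros of $W_n$, and they are also the zeros of $C_n$ in $[-1,1]$. All these zeros are simple. Replacing $t$ by $-t$ multiplies both $C_n$ and $W_n$ by $(-1)^n$. Hence $G_n$ is an even entire function, real on $\mathbb R$, with no zeros in $[-1,1]$.

\begin{theorem}
\label{theorem:ball}
Let $P\in\mathbb R[x_1,\ldots,x_d]$ be a nonzero polynomial of degree at most $n$, and let $p$ be any point that maximizes $|P(x)G_n(|x|)|$ over $B^d$. Then $|p-q|\ge \frac1n$ for every $q\in\mathbb R^d$ with $P(q)=0$.
\end{theorem}

\begin{remark}
The function $C_n(t)$ is $\pm\cos\frac{\pi nt}{2}$ for even $n$ and $\pm\sin\frac{\pi nt}{2}$ for odd $n$. The multiplier in \cite[Section~4]{gkp} is the Euler product of this function with the factors vanishing in $[-1,1]$ removed, so it is a constant multiple of our $G_n$. Thus Theorem~\ref{theorem:ball} is \cite[Theorem~1.5]{gkp} with ``some point of maximum'' strengthened to ``any point of maximum''.
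\end{remark}

A point of maximum exists by compactness, and the polynomial form of Bang's theorem follows. The polynomial $W_n(x_1)$ shows that the constant $1/n$ cannot be increased.

\begin{corollary}[{\cite[Corollary~1.7]{gkp}}]
The ball $B^d$ is not contained in the open $\frac1n$-neighborhood of the zero set of a real polynomial of degree $n\ge1$.
\end{corollary}

The only earlier proof known to us is the original one. It truncates the multiplier by means of Chebyshev polynomials and lifts the problem to a large sphere. There it applies the spherical theorem \cite[Theorem~1.1]{gkp} and the description of its equality case \cite[Theorem~1.3]{gkp}, and then it lets the radius of the sphere tend to infinity. We need none of these steps, since the quotient \eqref{equation:multiplier} lets us work with $P(x)G_n(|x|)$ itself, along straight lines in $\mathbb R^d$.

\begin{remark}
The multiplier is due to \cite{gkp}. Our plan is to show that the maximum over the ball is a global maximum, and then to restrict to the line through a point of maximum and a zero. The same authors follow this plan for complex polynomials in \cite[Section~2]{gkp2}, with a Gaussian multiplier and the maximum principle in both steps. What we add is a way to carry it out for real polynomials. We do not address the version with different distances to different zero sets \cite[Conjecture~1.8]{gkp}.
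\end{remark}

\section{Proof of the one-dimensional estimate}

The next lemma is classical. Estimates of this kind go back to M.~Riesz \cite{riesz} for trigonometric polynomials, and to Duffin and Schaeffer \cite{duffin} and H\"ormander \cite{hormander} for entire functions; see also \cite[Section~1.1]{tao}. We prove it in full, by the usual derivation of the Whittaker--Shannon sampling series for $f(z)/z$.

\begin{lemma}
\label{lemma:sine}
Let $\sigma>0$, and let $f$ be an entire function with $f(z)=O(e^{\sigma|\Im z|})$ as $|z|\to\infty$. If $f(0)=0$ and $|f|\le M$ on $\mathbb R$, then
\[
|f(t)|\le M\sin\sigma t\qquad\text{for } 0\le t<\frac{\pi}{2\sigma}.
\]
\end{lemma}

\begin{proof}
Rescale so that $\sigma=1$, and fix $0<t<\pi/2$. For a positive integer $N$, integrate
\[
\frac{f(z)}{z(z-t)\cos z}
\]
over the boundary of the square with vertices $\pi N(\pm1\pm i)$. On this boundary $|\cos z|\ge \frac14 e^{|\Im z|}$, because $|\cos(x+iy)|^2=\cos^2x+\sinh^2y$. So the integrand is $O(N^{-2})$, and the integral tends to zero as $N\to\infty$. The singularity at $0$ is removable. The others, at $t$ and at the zeros of the cosine, are at most simple poles, and the residue theorem gives
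\begin{equation}
\label{equation:sampling}
\frac{f(t)}{t\cos t}=\sum_{s\in\frac\pi2+\pi\mathbb Z}\frac{f(s)\sin s}{s(s-t)}.
\end{equation}
Every denominator $s(s-t)$ is positive, since $|s|>t$. Therefore
\[
\frac{|f(t)|}{t\cos t}\le M\sum_{s\in\frac\pi2+\pi\mathbb Z}\frac{1}{s(s-t)}=M\,\frac{\sin t}{t\cos t},
\]
where the equality is \eqref{equation:sampling} with $\sin z$ in place of $f(z)$.
\end{proof}

\section{Proof of the theorem on the ball}

Put
\[
F(x)=P(x)G_n(|x|),\qquad M=\max_{x\in B^d}|F(x)|.
\]
We have $M>0$, since $G_n$ has no zeros in $[-1,1]$ and $P$ does not vanish on the whole ball. The two claims below verify the hypotheses of Lemma~\ref{lemma:sine} for the restriction of $F$ to a line through a zero of $P$. The first one adapts Chebyshev's argument for bounding a polynomial outside an interval, with $W_n$ as the comparison polynomial.

\begin{claim}
\label{claim:global}
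The inequality $|F|\le M$ holds on the whole of $\mathbb R^d$.
\end{claim}

\begin{proof}
Write a point outside the ball as $ru$, where $|u|=1$ and $r>1$, and put $\lambda=P(ru)/W_n(r)$. Then $F(ru)=\lambda C_n(r)$, so it suffices to show that $|\lambda|\le M$.

Consider the points $t_k=1-\frac{2k}{n}$ for $k=0,\ldots,n$. The number $W_n(t_k)$ has sign $(-1)^k$, and $C_n(t_k)=(-1)^k$. Since $G_n$ is even and $t_ku\in B^d$, we get
\[
|P(t_ku)|=|F(t_ku)|\,|W_n(t_k)|\le M|W_n(t_k)|.
\]
If $|\lambda|>M$, then the polynomial $\lambda W_n(t)-P(tu)$ takes nonzero values of alternating signs at $t_0,\ldots,t_n$. Hence it has $n$ zeros in $(-1,1)$, and it also vanishes at $r$. This is impossible for a nonzero polynomial of degree at most $n$.
\end{proof}

\begin{claim}
\label{claim:growth}
For $q,u\in\mathbb R^d$ with $|u|=1$, the function $f(t)=F(q+tu)$ extends to an entire function satisfying $f(z)=O\big(e^{\frac{\pi n}{2}|\Im z|}\big)$ as $|z|\to\infty$.
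\end{claim}

\begin{proof}
The extension is
\[
f(z)=P(q+zu)\,G_n(\rho),\qquad\text{where }\rho^2=z^2+2\langle q,u\rangle z+|q|^2.
\]
It is well defined and entire, because the even entire function $G_n(\rho)$ is an everywhere convergent power series in $\rho^2$. For large $|z|$, choose
\[
\rho=z\sqrt{1+2\langle q,u\rangle z^{-1}+|q|^2z^{-2}}=z+O(1).
\]
Then $P(q+zu)/W_n(\rho)=O(1)$, since $\deg P\le n=\deg W_n$. The remaining factor of $f$ satisfies $|C_n(\rho)|\le e^{\frac{\pi n}{2}|\Im\rho|}=O\big(e^{\frac{\pi n}{2}|\Im z|}\big)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:ball}]
Suppose that $p=q+tu$, where $P(q)=0$, $|u|=1$, and $0\le t<\frac1n$. The function $f$ of Claim~\ref{claim:growth} vanishes at $0$, and $|f|\le M$ on $\mathbb R$ by Claim~\ref{claim:global}. Lemma~\ref{lemma:sine} with $\sigma=\frac{\pi n}{2}$ now gives
\[
M=|F(p)|=|f(t)|\le M\sin\frac{\pi nt}{2}<M,
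\]
a contradiction.
\end{proof}

\end{document}
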